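\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bone}{\mathbf 1}
\newcommand{\bS}{\mathbb S}
\newcommand{\curr}[1]{[\![#1]\!]}

\title[The mass of metric fillings of the circle]{Triangle inequalities and the mass of metric fillings of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every Ambrosio--Kirchheim current bounded by an isometric copy of the geodesic circle of length $2\pi$ has mass greater than $26\pi^2/45\approx5.70244$. The bound extends to rectifiable chains over any complete normed Abelian group, and to the polygonal approximations of the circle in $\ell^n_\infty$ for all large $n$. It improves Z\"ust's bound $11\pi^2/20\approx5.42828$. The proof iterates an inequality for three distance functions through infinitely many scales. We also show that the bounds given by Z\"ust's coordinate calibrations stay away from $2\pi$, which answers one of his questions.
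\end{abstract}
\maketitle

\section{Introduction}

Let $\bS^1\coloneqq\R/2\pi\Z$ carry its intrinsic distance $d$. Gromov~\cite{G} conjectured that the unit hemisphere, of area $2\pi$, has the least area among compact orientable Riemannian surfaces that fill $\bS^1$ without shortening any boundary distance. We study the corresponding problem for currents in metric spaces, with the mass $\bM$ of Ambrosio and Kirchheim~\cite{AK}.

Z\"ust~\cite{Z} approaches this problem through the polygons $S_n\subset\ell^n_\infty$ parametrized by
\[
\rho_n(\theta)\coloneqq\bigl(\pi/2-d(\theta,\alpha_i)\bigr)_{i=1}^n,
\qquad \alpha_i\coloneqq i\pi/n.
\]
Write $\Fill(S_n)$ for the least mass of a normal current with boundary $(\rho_n)_\#\curr{\bS^1}$. He determines this number for $n\le4$. The value $\Fill(S_4)=11\pi^2/20$ is a lower bound for the mass of every metric filling of $\bS^1$. He also reports numerical evidence for the bound $323\pi^2/576\approx5.53452$, coming from $n=6$. Our main result exceeds both numbers.

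\begin{Thm}\label{thm:main}
Let $X$ be a complete metric space and let $S\subset X$ be an oriented isometric copy of $\bS^1$. If $T$ is a metric $2$-current in $X$ with $\partial T=\curr S$, then
\begin{equation}\label{eq:main}
\bM(T)\ge c_0\coloneqq\Bigl(\frac{41}{2}+\frac{176}{567}\Bigr)\frac{\pi^2}{36}
>\frac{26}{45}\pi^2=5.70243\ldots.
\end{equation}
If $G$ is a complete normed Abelian group, $g\in G$, and $T$ is a rectifiable $G$-chain in $X$ with $\partial T=g\curr S$, then $\bM(T)\ge c_0|g|$.
\end{Thm}

For $G$-chains, mass is taken with respect to mass$^\ast$ volume, as in~\cite{Z}. Let $\Fill(\bS^1)$ be the infimum of $\bM(T)$ over all $X$, $S$ and currents $T$ as in the first part of the theorem. Thus $c_0\le\Fill(\bS^1)\le2\pi$.

\begin{Cor}\label{cor:polygons}
For every $n\ge2$,
\[
\Fill(\bS^1)-\frac{2\pi^2}{n}\le\Fill(S_n)\le\Fill(\bS^1).
\]
In particular, $\Fill(S_n)>26\pi^2/45$ for all large $n$.
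\end{Cor}

Theorem~\ref{thm:main} also bounds the area of Riemannian fillings of any topological type; see Corollary~\ref{cor:riemannian}. For these, Briggs and Wells~\cite{BW} obtained $\sqrt3\,\pi^2/4$. Chen, Li and Zhong~\cite{CLZ} obtained $14\zeta(3)/\pi\approx5.35677$, and $5.40154$ in the orientable case. The sharp value $2\pi$ is known under topological restrictions, for instance for Riemannian disks~\cite{G}, orientable Riemannian surfaces of genus one~\cite{BCIK}, and, with Holmes--Thompson area, Finsler disks~\cite{Iv} and reversible Finsler M\"obius bands~\cite{Co}. Theorem~\ref{thm:main} assumes nothing about topology or tangent norms, and the current need not be rectifiable.

Our only input from the theory of currents is the projection estimate behind~\cite[Proposition~4.2]{Z}: under any pair of boundary distance functions, the mass measure of a filling covers a certain rectangle. We study the amount by which it covers more than necessary, which we call the excess. Intersections of three balls satisfy the triangle inequality familiar from the theory of cut polytopes~\cite{DL}, and this transfers excess from pairs of nearby boundary points to more distant pairs. Each transfer gains a definite amount. A single transfer gives the constant $11\pi^2/20$; see Remark~\ref{rem:n4}. The new feature is that the terms left over by one transfer are exactly those needed for the next, at a smaller scale.

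We do not reach $2\pi$, even for integral currents, and we do not determine $\Fill(\bS^1)$. Z\"ust asks whether his calibrations give bounds arbitrarily close to $2\pi$ \cite[Question~1.1]{Z}. Let $\Lambda_n$ be the supremum of the bounds they give for $\Fill(S_n)$; the definition is recalled in Section~\ref{sec:question}. The answer is negative.

\begin{Thm}\label{thm:gap}
$\sup_{n\ge2}\Lambda_n<2\pi$.
\end{Thm}

The proof is by compactness and gives no explicit gap.

Section~\ref{sec:excess} introduces the excess. Section~\ref{sec:triangle} proves the inequality for three balls and iterates it. Section~\ref{sec:bounds} deduces Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:question} proves Theorem~\ref{thm:gap} and is independent of the preceding ones.

\section{Currents and excess}\label{sec:excess}

\subsection{Currents}

We follow~\cite{AK} for metric currents, which by definition have finite mass, and~\cite{DPH} for rectifiable $G$-chains. The mass measure of $T$ is $\|T\|$. We use the following estimate from the proof of~\cite[Proposition~4.2]{Z}; for $G$-chains see~\cite[Remark~4.3]{Z}. Suppose that $\partial T=\curr S$ and that a bounded $1$-Lipschitz map $F:X\to\ell^2_\infty$ restricts on $S$ to a parametrization of the boundary of a rectangle $Q$. Then
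\begin{equation}\label{eq:projection}
F_\#\|T\|\ge\cL^2|_Q.
\end{equation}
Indeed, $F_\#T=\pm\curr Q$ by the constancy theorem, $\|F_\#T\|\le F_\#\|T\|$, and mass in $\ell^2_\infty$ is Lebesgue area. If $\partial T=g\curr S$ with $g\ne0$, the same holds with $\|T\|/|g|$ in place of $\|T\|$. We make this replacement throughout in the case of $G$-chains.

Until the end of Section~\ref{subsec:proof}, we multiply the metric of $X$ by $6/\pi$. Then $S=\R/12\Z$, and masses are multiplied by $36/\pi^2$. As in~\cite{CLZ}, we use antisymmetrized distance functions:
\[
d_s(x)\coloneqq3+\tfrac12\bigl(d(x,s)-d(x,s+6)\bigr),\qquad s\in S,\ x\in X.
\]
They agree with $d(\cdot,s)$ on $S$, are $1$-Lipschitz in $x$, and satisfy
\begin{equation}\label{eq:ds}
|d_s-d_t|\le d(s,t),\qquad d_{s+6}=6-d_s.
\end{equation}
For $0<\delta\le3$, the map $(d_s,d_{s\pm\delta})$ therefore takes values in
\[
Q_\delta\coloneqq\{(a,b):|a-b|\le\delta,\ \delta\le a+b\le12-\delta\},
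\]
and on $S$ it runs once around $\partial Q_\delta$. Note that $Q_3=\{|a-3|+|b-3|\le3\}$ has area $18$.

It is convenient to average over the isometry group $O(2)$ of $S$. Let $\mu$ be the product of $\|T\|$ and the Haar probability measure on $\Omega\coloneqq X\times O(2)$. Regard $d_s$ as a function on $\Omega$ by setting $d_s(x,\varphi)\coloneqq d_{\varphi(s)}(x)$. Then \eqref{eq:ds} still holds, $\mu(\Omega)=\bM(T)$, and the joint distribution of the functions $d_s$ is invariant under rotations and reflections of the index $s$. We call
\[
B(s,r)\coloneqq\{d_s<r\}\subset\Omega
\]
a \emph{ball}.

\subsection{Excess}

For $0<\delta\le3$, define the \emph{excess measure}
\[
e_\delta\coloneqq(d_0,d_\delta)_\#\mu-\cL^2|_{Q_\delta}.
\]
By \eqref{eq:projection}, this is a nonnegative measure on $Q_\delta$. It is invariant under $(a,b)\mapsto(b,a)$. Since $d_{-3}=6-d_3$, the measure $e_3$ is also invariant under $(a,b)\mapsto(a,6-b)$.

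For $p\le q$ and $0\le r\le3$, put
\begin{gather*}
W_\delta(p,q)\coloneqq\{(a,b)\in Q_\delta:a<q,\ b<\delta-p\},\\
L_\delta(p,q)\coloneqq e_\delta\bigl(W_\delta(p,q)\bigr),\qquad
V(r)\coloneqq\mu\bigl(B(0,r)\bigr)-r^2.
\end{gather*}
One should think of $(p,q)$ as the arc of $S$ in which the balls $B(0,q)$ and $B(\delta,\delta-p)$ overlap. We write $u_+\coloneqq\max\{u,0\}$.

\begin{Lem}\label{lem:excess}
Let $0<\delta\le3$.
\begin{enumerate}
\item If $0\le p+q\le2\delta$ and $0\le q-p\le6$, then for every $s$,
\[
\mu\bigl(B(s,q)\cap B(s\pm\delta,\delta-p)\bigr)
=L_\delta(p,q)+\tfrac12(q-p)^2-(-p)_+^2-(q-\delta)_+^2.
\]
\item We have $L_\delta(p,q)=L_\delta(\delta-q,\delta-p)\ge0$. If $(p_i,q_i)$ are disjoint subintervals of $(p,q)$, then $\sum_iL_\delta(p_i,q_i)\le L_\delta(p,q)$.
\item If $0\le r\le\delta$, then $V(r)=L_\delta(-r,r)=e_\delta\{a<r\}\ge0$.
\item If $0\le p\le r\le3$, then $V(r)\ge2L_3(p,r)$ and
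\begin{equation}\label{eq:corners}
\mu(\Omega)\ge18+2V(r)+2V(3-r).
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We compute the area of $W_\delta(p,q)$. The hypotheses imply that $(q,\delta-p)\in Q_\delta$. The set $\{a<q,\ b<\delta-p,\ a+b\ge\delta\}$ is a right triangle with legs $q-p$. To obtain $W_\delta(p,q)$, we remove its parts in $\{a-b>\delta\}$ and in $\{b-a>\delta\}$. These have areas $(q-\delta)_+^2$ and $(-p)_+^2$.

(2) The identity expresses the symmetry $(a,b)\mapsto(b,a)$. The set $W_\delta(p,q)$ increases with the interval $(p,q)$. If $q_i\le p_j$, then a common point of $W_\delta(p_i,q_i)$ and $W_\delta(p_j,q_j)$ would satisfy $a+b<\delta$, which is impossible in $Q_\delta$.

(3) In $Q_\delta$, the inequality $a<r$ implies $b<\delta+r$. Hence $W_\delta(-r,r)=Q_\delta\cap\{a<r\}$, and this set has area $r^2$ by the computation in (1).

(4) The set $W_3(p,r)$ and its image under $(a,b)\mapsto(a,6-b)$ are disjoint subsets of $\{a<r\}$. This gives the first claim. The four sets
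\[
\{a<r\},\quad\{a>6-r\},\quad\{b<3-r\},\quad\{b>3+r\}
\]
are disjoint in $Q_3$. By (3) and symmetry, their excesses are $V(r)$, $V(r)$, $V(3-r)$ and $V(3-r)$. Since $\mu(\Omega)=18+e_3(Q_3)$, we obtain \eqref{eq:corners}.
\end{proof}

Parts (2) and (3) will be used without further mention.

\section{Triangle inequalities}\label{sec:triangle}

\subsection{Three balls}

Any three sets $A,B,C$ satisfy
\begin{equation}\label{eq:boole}
\bone_{A\cap B}+\bone_{B\cap C}\le\bone_B+\bone_{A\cap C}.
\end{equation}
This is the triangle inequality for symmetric differences. For balls, it has the following consequence.

\begin{Prop}\label{prop:three}
Let $\delta_1,\delta_2>0$ and $\delta\coloneqq\delta_1+\delta_2\le3$. Suppose that
\[
0\le\alpha,\gamma\le r\le\min\{2\delta_1,\delta_2\},\qquad\gamma\le\delta_1.
\]
Then
\begin{equation}\label{eq:three}
\begin{split}
V(r)+L_\delta(\delta_1-\gamma,\delta_1+\alpha)
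&\ge r(\alpha+\gamma)-\alpha^2-\alpha\gamma-\gamma^2-(r-\delta_1)_+^2\\
&\quad+L_{\delta_1}(-\alpha,r)+L_{\delta_2}(-\gamma,r).
\end{split}
\end{equation}
\end{Prop}

\begin{proof}
Take $A\coloneqq B(-\delta_1,\delta_1+\alpha)$, $B\coloneqq B(0,r)$ and $C\coloneqq B(\delta_2,\delta_2+\gamma)$. Lemma~\ref{lem:excess}(1) gives
\begin{align*}
\mu(B\cap A)&=L_{\delta_1}(-\alpha,r)+\tfrac12(r+\alpha)^2-\alpha^2-(r-\delta_1)_+^2,\\
\mu(B\cap C)&=L_{\delta_2}(-\gamma,r)+\tfrac12(r+\gamma)^2-\gamma^2,\\
\mu(A\cap C)&=L_\delta(\delta_1-\gamma,\delta_1+\alpha)+\tfrac12(\alpha+\gamma)^2.
\end{align*}
Also $\mu(B)=V(r)+r^2$. Now integrate \eqref{eq:boole}.
\end{proof}

\begin{Rem}\label{rem:n4}
Choose $\delta_1=\delta_2=\frac32$, $r=\frac65$ and $\alpha=\gamma=\frac3{10}$, and discard the last two terms of \eqref{eq:three}. This gives $V(\frac65)+L_3(\frac65,\frac95)\ge\frac9{20}$. The set $W_3(-\frac65,\frac65)\cup W_3(\frac65,\frac95)$ has four disjoint images under the rotations of the square $Q_3$, so $\mu(\Omega)\ge18+\frac95$. In the original scale, this is the bound $11\pi^2/20$. The radii used here are the thresholds of the calibration of $S_4$ in~\cite{Z}, which is the model for Proposition~\ref{prop:three}.
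\end{Rem}

\subsection{Iteration}

The last two terms in \eqref{eq:three} have the same form as its left-hand side: each contains the excess of a ball and that of an adjacent interval. For suitable proportions, this closes up into a recursion.

\begin{Lem}\label{lem:selfsimilar}
If $0\le3r\le\delta\le3$ and $\delta>0$, then $L_\delta(-r,2r)\ge\frac12r^2$.
\end{Lem}

\begin{proof}
Let $\kappa$ be the infimum of $L_\delta(-r,2r)/r^2$ over all $0<3r\le\delta\le3$. It is finite and nonnegative. For such $r$ and $\delta$, apply Proposition~\ref{prop:three} with
\[
\delta_1=\tfrac32r,\qquad\delta_2=\delta-\tfrac32r\ge\tfrac32r,\qquad\alpha=\gamma=\tfrac12r.
\]
We obtain
\begin{align*}
L_\delta(-r,2r)&\ge V(r)+L_\delta(r,2r)\\
&\ge\tfrac14r^2+L_{\delta_1}(-\tfrac r2,r)+L_{\delta_2}(-\tfrac r2,r)
\ge\bigl(\tfrac14+\tfrac\kappa2\bigr)r^2.
\end{align*}
Hence $\kappa\ge\frac14+\frac\kappa2$, that is, $\kappa\ge\frac12$.
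\end{proof}

\begin{Lem}\label{lem:improved}
Let $r>0$, $0\le\alpha,\gamma\le r/2$, $\delta_1\ge\max\{r,3\alpha\}$, $\delta_2\ge\max\{r,3\gamma\}$ and $\delta\coloneqq\delta_1+\delta_2\le3$. Then
\[
V(r)+L_\delta(\delta_1-\gamma,\delta_1+\alpha)\ge r(\alpha+\gamma)-\tfrac12(\alpha+\gamma)^2.
\]
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:selfsimilar}, we have $L_{\delta_1}(-\alpha,r)\ge L_{\delta_1}(-\alpha,2\alpha)\ge\frac12\alpha^2$ and likewise $L_{\delta_2}(-\gamma,r)\ge\frac12\gamma^2$. Insert these bounds into \eqref{eq:three}.
\end{proof}

The next estimate will be used at two different scales.

\begin{Prop}\label{prop:block}
For $0<\lambda\le\frac12$,
\[
V(3\lambda)+L_{6\lambda}(-\lambda,7\lambda)\ge\tfrac{21}4\lambda^2.
\]
\end{Prop}

\begin{proof}
Cut $(-\lambda,7\lambda)$ at $\lambda$, $\frac74\lambda$, $\frac{17}4\lambda$ and $5\lambda$. The subdivision is symmetric about $3\lambda$, so
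\begin{equation}\label{eq:subdivision}
L_{6\lambda}(-\lambda,7\lambda)\ge
2\bigl(V(\lambda)+L_{6\lambda}(\lambda,\tfrac74\lambda)\bigr)
+L_{6\lambda}(\tfrac74\lambda,\tfrac{17}4\lambda).
\end{equation}
We use the following three sets of parameters, given in units of $\lambda$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
&r&\delta_1&\delta_2&\alpha&\gamma\\\hline
\text{Lemma~\ref{lem:improved}}&1&\frac{11}8&\frac{37}8&\frac38&\frac38\\
\text{Proposition~\ref{prop:three}}&3&3&3&\frac54&\frac54\\
\text{Lemma~\ref{lem:improved}}&\frac54&\frac{27}{16}&\frac{21}{16}&\frac9{16}&\frac7{16}
\end{array}
\]
They give, in this order,
\begin{align*}
V(\lambda)+L_{6\lambda}(\lambda,\tfrac74\lambda)&\ge\tfrac{15}{32}\lambda^2,\\
V(3\lambda)+L_{6\lambda}(\tfrac74\lambda,\tfrac{17}4\lambda)&\ge\tfrac{45}{16}\lambda^2+2L_{3\lambda}(-\tfrac54\lambda,3\lambda),\\
V(\tfrac54\lambda)+L_{3\lambda}(\tfrac54\lambda,\tfrac94\lambda)&\ge\tfrac34\lambda^2.
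\end{align*}
The left-hand side of the last line is at most $L_{3\lambda}(-\frac54\lambda,3\lambda)$. Together with \eqref{eq:subdivision}, this proves the claim, since $\frac{15}{16}+\frac{45}{16}+\frac32=\frac{21}4$.
\end{proof}

\section{Lower bounds for fillings of the circle}\label{sec:bounds}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

We apply \eqref{eq:corners} with $r=\frac73$. This requires lower bounds for $V(\frac73)$ and $V(\frac23)$.

\begin{Prop}\label{prop:large}
$V(\frac73)\ge\frac54$.
\end{Prop}

\begin{proof}
Put $B_\pm\coloneqq B(\pm1,\frac73)$ and $C_\pm\coloneqq B(\pm3,3)$. The sets $C_-$ and $C_+$ are disjoint because $d_{-3}+d_3=6$. Consequently,
\[
\bone_{C_-\cap B_-}+\bone_{B_-\cap B_+}+\bone_{B_+\cap C_+}\le\bone_{B_-}+\bone_{B_+}.
\]
By Lemma~\ref{lem:excess}(1) with $\delta=2$,
\[
\mu(B_-\cap B_+)=L_2(-\tfrac13,\tfrac73)+\tfrac{10}3,\qquad
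\mu(B_\pm\cap C_\pm)=L_2(-1,\tfrac73)+\tfrac{40}9.
\]
Since $\mu(B_\pm)=V(\frac73)+\frac{49}9$, it follows that
\[
2V(\tfrac73)\ge\tfrac43+L_2(-\tfrac13,\tfrac73)+2L_2(-1,\tfrac73).
\]
The set $W_2(-1,\frac73)=Q_2\cap\{a<\frac73,\ b<3\}$ and its mirror image $Q_2\cap\{a<3,\ b<\frac73\}$ have the same excess. Their intersection is $W_2(-\frac13,\frac73)$. Their union contains $Q_2\cap\{a<1\}$ and $Q_2\cap\{b<1\}$, which are disjoint. Hence
\[
2L_2(-1,\tfrac73)\ge L_2(-\tfrac13,\tfrac73)+2V(1),
\]
and therefore
\begin{equation}\label{eq:large}
V(\tfrac73)\ge\tfrac23+V(1)+L_2(-\tfrac13,\tfrac73).
\end{equation}
By Proposition~\ref{prop:block} with $\lambda=\frac13$, the right-hand side is at least $\frac23+\frac7{12}=\frac54$.
\end{proof}

\begin{Prop}\label{prop:small}
$V(\frac23)\ge\frac{88}{567}$.
\end{Prop}

\begin{proof}
Put $\lambda\coloneqq\frac2{21}$, so that $7\lambda=\frac23$. For $13\lambda\le\delta\le3$, apply Proposition~\ref{prop:three} with
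\[
r=7\lambda,\qquad\delta_1=6\lambda,\qquad\delta_2=\delta-6\lambda,\qquad\alpha=\lambda,\qquad\gamma=3\lambda.
\]
Using Proposition~\ref{prop:block} in the last step, we get
\begin{align*}
V(7\lambda)+L_\delta(3\lambda,7\lambda)
&\ge14\lambda^2+L_{6\lambda}(-\lambda,7\lambda)+L_{\delta-6\lambda}(-3\lambda,7\lambda)\\
&\ge14\lambda^2+L_{6\lambda}(-\lambda,7\lambda)+V(3\lambda)+L_{\delta-6\lambda}(3\lambda,7\lambda)\\
&\ge\tfrac{77}4\lambda^2+L_{\delta-6\lambda}(3\lambda,7\lambda).
\end{align*}
Since $31\lambda\le3$, we may take $\delta=3-6j\lambda$ for $j=0,1,2,3$. The sum of these four inequalities telescopes and gives
\[
4V(7\lambda)+L_3(3\lambda,7\lambda)\ge77\lambda^2.
\]
By Lemma~\ref{lem:excess}(4), the left-hand side is at most $\frac92V(7\lambda)$. Thus $V(\frac23)\ge\frac{154}9\lambda^2=\frac{88}{567}$.
\end{proof}

Inequality \eqref{eq:corners} and the last two propositions give
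\[
\mu(\Omega)\ge18+\frac52+\frac{176}{567}>\frac{104}5.
\]
Multiplying by $\pi^2/36$ restores the original scale and proves Theorem~\ref{thm:main}.\qed

\subsection{Polygons and surfaces}

\begin{proof}[Proof of Corollary~\ref{cor:polygons}]
If $X\supset\bS^1$, then $\rho_n$ extends coordinatewise to a $1$-Lipschitz map $X\to\ell^n_\infty$. Pushing fillings forward gives the upper bound.

For the lower bound, let $\iota:\ell^n_\infty\to C(\bS^1)$ send $x$ to the piecewise affine function with values $x_i$ at $\alpha_i$ and $-x_i$ at $\alpha_i+\pi$. This is a linear isometric embedding. The functions $f_\theta\coloneqq\pi/2-d(\theta,\cdot)$ form an isometric copy of $\bS^1$ in $C(\bS^1)$. Since $\iota\rho_n(\theta)$ interpolates the $1$-Lipschitz function $f_\theta$ on a grid of mesh $\pi/n$, we have $\|\iota\rho_n(\theta)-f_\theta\|_\infty\le\pi/(2n)$. The homotopy
\[
(\theta,\tau)\longmapsto(1-\tau)\,\iota\rho_n(\theta)+\tau f_\theta,\qquad0\le\tau\le1,
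\]
is therefore $1$-Lipschitz in $\theta$ and $\pi/(2n)$-Lipschitz in $\tau$. Its composition with any two $1$-Lipschitz functions has Jacobian at most $\pi/n$ in absolute value. So it defines a current of mass at most $2\pi^2/n$ connecting the two curves. Adding this current, suitably oriented, to $\iota_\#T$ turns any filling $T$ of $S_n$ into a filling of $\bS^1$.
\end{proof}

\begin{Rem}
Part of the argument applies directly to $S_n$ when $6$ divides $n$. Retract a filling into the injective hull of $S_n$ as in~\cite[Proposition~4.1]{Z}. After rescaling, the coordinates provide functions $d_s$ satisfying \eqref{eq:ds} for $s\in\Z/12\Z$. Replace $O(2)$ by the dihedral group of this set. The proof of \eqref{eq:large} uses only integer centers, and so does Proposition~\ref{prop:three} with $\delta_1=\delta_2=r=1$ and $\alpha=\gamma=\frac13$. Together they give $V(\frac73)\ge1$. Hence $\Fill(S_n)\ge5\pi^2/9\approx5.48311$ for every multiple $n$ of $6$. In particular, $\Fill(S_6)>\Fill(S_4)$.
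\end{Rem}

\begin{Cor}\label{cor:riemannian}
Every compact Riemannian surface $\Sigma$ that fills $\bS^1$ isometrically, orientable or not, satisfies $\Area(\Sigma)>26\pi^2/45$.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the fundamental chain of $\Sigma$ with coefficients in $\Z/2\Z$. Its mass is $\Area(\Sigma)$.
\end{proof}

\section{On Z\"ust's question}\label{sec:question}

We now work with the circle of length $2\pi$. Let $E$ be the set of $1$-Lipschitz functions $s\mapsto x_s$ on $\bS^1$ with $x_{s+\pi}=-x_s$. Their restrictions to $\alpha_1,\ldots,\alpha_n$ form the injective hull of $S_n$; see~\cite[Proposition~4.1]{Z}. For $\delta\coloneqq d(s,t)\in(0,\pi)$, put
\[
R_{st}\coloneqq\{(a,b):|a-b|\le\delta,\ |a+b|\le\pi-\delta\}.
\]
Call a family of bounded Borel functions $f_{ij}:\R^2\to[0,\infty)$, $1\le i<j\le n$, \emph{admissible} if
\begin{equation}\label{eq:admissible}
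\sum_{i<j}f_{ij}(x_{\alpha_i},x_{\alpha_j})\le1\qquad\text{for all }x\in E.
\end{equation}
Its \emph{value} is $\sum_{i<j}\int_{R_{\alpha_i\alpha_j}}f_{ij}\,d\cL^2$. This is the lower bound for $\Fill(S_n)$ provided by~\cite[Proposition~4.2]{Z}, and $\Lambda_n$ is the supremum of these values.

We will show that families with values tending to $2\pi$ converge to the uniform measure on the orthonormal frames of the hemisphere. The limit then violates \eqref{eq:admissible} near the function $a\cos5s$, for small $a>0$.

\subsection{The hemisphere}

Let $H$ be the open unit hemisphere with area measure $A$. We identify it with the open unit disk by orthogonal projection. For $p\in H$, put
\[
y_s(p)\coloneqq p_1\cos s+p_2\sin s,\qquad x_s(p)\coloneqq\arcsin y_s(p).
\]
Then $\pi/2-x_s$ is the spherical distance to the boundary point $s$. Moreover, $x(p)\in E$ and $\Lip(x(p))\le|p|<1$. The map $(p,s)\mapsto\nabla x_s(p)$ identifies $H\times\bS^1$ with the unit tangent bundle of $H$.

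Let $\vartheta=\vartheta(p,s,t)\in[0,\pi]$ be the angle between $\nabla x_s$ and $\nabla x_t$ at $p$. The spherical laws of cosines and sines give
\begin{equation}\label{eq:trig}
\cos\vartheta=\frac{\cos(t-s)-y_sy_t}{\cos x_s\cos x_t},\qquad
\sin\vartheta=\frac{\sqrt{1-|p|^2}\,|\sin(t-s)|}{\cos x_s\cos x_t}.
\end{equation}
In particular, as $s$ varies, $\nabla x_s(p)$ turns with speed $w_s\coloneqq\sqrt{1-|p|^2}/\cos^2x_s$, and
\begin{equation}\label{eq:speeds}
w_sw_t=\frac{\sin^2\vartheta}{\sin^2(t-s)}\qquad\text{for }t-s\notin\pi\Z.
\end{equation}

For $t-s\notin\pi\Z$, the map $(x_s,x_t)$ is a diffeomorphism from $H$ onto the interior of $R_{st}$, with Jacobian $\sin\vartheta$. So for every $x$ in $E^\circ\coloneqq\{x\in E:\Lip(x)<1\}$, there is a unique point $q_{st}(x)\in H$ with the same coordinates $x_s,x_t$ as $x$. Such comparison points, and the coefficient \eqref{eq:speeds}, underlie the differential form studied in~\cite{Z0}. Both $q_{st}$ and $\sin\vartheta$ are invariant under the group $\mathcal D$ of order eight generated by $(s,t)\mapsto(t,s)$ and $(s,t)\mapsto(s+\pi,t)$.

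Write $P\coloneqq H\times\bS^1\times\bS^1$ and $Z\coloneqq\{\vartheta=\pi/2\}\subset P$. Then $Z$ is the bundle of orthonormal frames $(\nabla x_s,\nabla x_t)$, and $t-s\notin\pi\Z$ on $Z$.

\begin{Lem}\label{lem:limit}
Suppose that $\sup_n\Lambda_n\ge2\pi$. Then there is a $\mathcal D$-invariant measure $\sigma$ on $Z$ whose projection to $H$ is $A$ and which has the following property. Let $\nu$ be a finite measure on $E^\circ$, and let $c\ge0$ be continuous on an open set $U$ with $Z\subset U\subset P$. If
\begin{equation}\label{eq:cover}
(c\bone_U)(\cdot,s,t)\,A\le(q_{st})_\#\nu\qquad\text{whenever }t-s\notin\pi\Z,
\end{equation}
then $\int c\,d\sigma\le\nu(E^\circ)$.
\end{Lem}

\begin{proof}
Given an admissible family, put $F_{ij}(p)\coloneqq f_{ij}(x_{\alpha_i}(p),x_{\alpha_j}(p))$. Let $\sigma_f$ be the average over $\mathcal D$ of the measure
\[
\sum_{i<j}(F_{ij}A)\otimes\delta_{\alpha_i}\otimes\delta_{\alpha_j}
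\]
on $P$. By \eqref{eq:admissible}, the projection of $\sigma_f$ to $H$ is at most $A$. The value of the family is $\int\sin\vartheta\,d\sigma_f\le2\pi$. If \eqref{eq:cover} holds, then \eqref{eq:admissible} also gives
\begin{equation}\label{eq:test}
\int c\bone_U\,d\sigma_f\le\int\sum_{i<j}F_{ij}\bigl(q_{\alpha_i\alpha_j}(x)\bigr)\,d\nu(x)\le\nu(E^\circ).
\end{equation}

Choose families whose values tend to $2\pi$. The measures $\sigma_f$ are tight, so a subsequence converges narrowly to a measure $\sigma$. Its projection is at most $A$, and $\int\sin\vartheta\,d\sigma=2\pi$. Thus the projection equals $A$, and $\sigma$ is concentrated on $Z$. Finally, \eqref{eq:test} passes to the limit because $c\bone_U$ is nonnegative and lower semicontinuous.
\end{proof}

\subsection{First variation}

\begin{Lem}\label{lem:uniform}
The measure $\sigma$ of Lemma~\ref{lem:limit} is uniform on the orthonormal frames at almost every point of $H$.
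\end{Lem}

\begin{proof}
Let $\bar\sigma$ be the image of $\sigma$ under $(p,s,t)\mapsto(p,s)$, viewed as a measure on the unit tangent bundle. By $\mathcal D$-invariance, $\bar\sigma$ determines $\sigma$ and is invariant under the rotation of the fibers by $\pi/2$. The gradient lines of $x_s$ are geodesics. Hence the generator $Y$ of the geodesic flow acts on functions $\eta(p,s)=\eta_s(p)$ by
\[
(Y\eta)_s=\langle\nabla x_s,\nabla\eta_s\rangle.
\]

Let $\eta\in C_c^\infty(H\times\bS^1)$ satisfy $\eta_{s+\pi}=-\eta_s$, and choose a compact set $K\subset H$ outside which all $\eta_s$ vanish. For small $|\varepsilon|$, the function $x^\varepsilon_s(p)\coloneqq x_s(p)+\varepsilon\eta_s(p)$ of $s$ lies in $E^\circ$. Put $\nu_\varepsilon\coloneqq(x^\varepsilon)_\#A$, a measure of total mass $2\pi$.

By \eqref{eq:trig}, there is $k<1$ such that $|\cos(t-s)|<k$ at all points of $Z$ over $K$. If $|\cos(t-s)|\le k$, then $q_{st}\circ x^\varepsilon$ is a diffeomorphism of $H$ for uniformly small $|\varepsilon|$. In that case, $(q_{st})_\#\nu_\varepsilon$ has a smooth density $c_\varepsilon(\cdot,s,t)$ with respect to $A$. Outside $K$, the map $q_{st}\circ x^\varepsilon$ is the identity for all $t-s\notin\pi\Z$, and we put $c_\varepsilon\coloneqq1$ there. Thus \eqref{eq:cover} holds on
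\[
U\coloneqq\{|\cos(t-s)|<k\}\cup\{p\notin K\}.
\]

In the coordinates $(u,v)=(x_s,x_t)$, we have $dA=du\,dv/\sin\vartheta$, and our diffeomorphism is $(u,v)\mapsto(u+\varepsilon\eta_s,v+\varepsilon\eta_t)$. At a point of $Z$, the function $\sin\vartheta$ is critical, $\partial_u=\nabla x_s$ and $\partial_v=\nabla x_t$. Therefore
\[
c_\varepsilon=1-\varepsilon\bigl((Y\eta)_s+(Y\eta)_t\bigr)+O(\varepsilon^2)
\]
uniformly on $Z$. Since $\int c_\varepsilon\,d\sigma\le2\pi=\sigma(Z)$ for both signs of $\varepsilon$, we conclude that
\begin{equation}\label{eq:invariant}
\int Y\eta\,d\bar\sigma=0.
\end{equation}
If instead $\eta_{s+\pi}=\eta_s$, then $Y\eta$ changes sign under $s\mapsto s+\pi$, and \eqref{eq:invariant} holds by symmetry. So it holds for every $\eta\in C_c^\infty(H\times\bS^1)$.

Rotating the fibers by $\pi/2$ gives the same identity for the horizontal vector field $Y^\perp$ orthogonal to $Y$, and hence for $[Y,Y^\perp]$. On the unit sphere, this bracket is the generator of the fiber rotations, up to sign. The three fields preserve the Liouville measure and span every tangent space. Thus $\bar\sigma$ is the Liouville measure multiplied by a distribution whose derivatives all vanish. Since the unit tangent bundle of $H$ is connected, this distribution is constant.
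\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Suppose the theorem fails, and let $\sigma$ be as above. Fix a small $a>0$. For $z\in\R^2$ with $|z|\le a^2$, define
\[
y^z_s\coloneqq a\cos5s+z_1\cos s+z_2\sin s,\qquad x^z\coloneqq\arcsin y^z\in E^\circ.
\]
Choose $z$ according to a smooth probability density supported in $\{|z|\le a^2\}$, and let $\nu$ be the distribution of $x^z$. In the disk model, $q_{st}(x^z)=q_{st}(x^0)+z$. Moreover, $|q_{st}(x^0)|=O(a)$ uniformly in $s$ and $t$, because $\cos5s$ is smooth and changes sign under $s\mapsto s+\pi$. Hence $(q_{st})_\#\nu$ has a density $c(\cdot,s,t)$ with respect to $A$ that is bounded, continuous on $U\coloneqq\{t-s\notin\pi\Z\}$, and supported in $\{|p|=O(a)\}$. Lemma~\ref{lem:limit} gives
\begin{equation}\label{eq:upper}
\int c\,d\sigma\le1.
\end{equation}

We compute this integral. Let $\chi_\tau$ be a smooth approximation of the Dirac measure at $0$, supported in $[-\tau,\tau]$. The angular measure on each fiber is $w_s\,ds$. By Lemma~\ref{lem:uniform} and \eqref{eq:speeds},
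\begin{align*}
\int c\,d\sigma
&=\lim_{\tau\to0}\frac1{4\pi}\int_Pc\,\chi_\tau(\cos\vartheta)\,w_sw_t\,dA\,ds\,dt\\
&=\lim_{\tau\to0}\int\biggl(\frac1{4\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}
\chi_\tau(\cos\vartheta)\frac{\sin^2\vartheta}{\sin^2(t-s)}\,dt\,ds\biggr)d\nu(x).
\end{align*}
In the second line, $\vartheta$ is evaluated at $(q_{st}(x),s,t)$. So $\cos\vartheta$ is given by the first formula in \eqref{eq:trig}, with $x=x^z$ and $y=y^z$.

For each $s$, the function $t\mapsto\cos\vartheta$ has exactly two zeros, namely $t(s)=s+\pi/2+O(a^2)$ and $t(s)+\pi$. At both, its derivative has absolute value
\[
\frac{\sin(t-s)+y_sy'_t}{\cos x_s\cos x_t},\qquad t=t(s),
\]
which is close to $1$. The expression in parentheses therefore converges, uniformly in $z$, to
\[
\frac1{2\pi}\int_0^{2\pi}
\frac{\cos x_s\cos x_t}{\sin^2(t-s)\,\bigl(\sin(t-s)+y_sy_t'\bigr)}\,ds,
\qquad t=t(s).
\]
Here $\sin(t-s)=1+O(a^4)$. Up to errors of order $a^2$, we have $y_s=a\cos5s$, $y_t=-a\sin5s$ and $y'_t=-5a\cos5s$. Thus the integrand equals
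\[
1-\tfrac12y_s^2-\tfrac12y_t^2-y_sy_t'+O(a^4)
=1-\tfrac12a^2+5a^2\cos^25s+O(a^3).
\]
It follows that $\int c\,d\sigma=1+2a^2+O(a^3)$. For small $a$, this contradicts \eqref{eq:upper}.\qed

\end{document}
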